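# Learning a mean-field interaction from one trajectory: sharp rates in particle number and time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe one trajectory, on $[0,T]$, of $N$ diffusing particles on the $d$-dimensional torus with an unknown mean-field interaction kernel. We determine the minimax squared $L^2$ risk over Sobolev balls of smoothness $s>d/2$, up to constants, for all $N\ge2$ and $T\ge1$. If the initial law is bounded below and its Fourier coefficients decay like $|k|^{-\beta}$, the risk has order
$$\min\{T^{-2s/(2s+d)},\ N^{-2s/(2s+2\beta+2+d)}\},$$
and maximum likelihood attains it. The first rate is attainable for every initial law, uniformly in $N$, even when the mean-field limit carries no information about the kernel. We assume no convexity, smallness, mixing rate or uniform-in-time propagation of chaos, so the results hold across phase transitions. The main tool is a coercivity inequality for the observed information that holds for every bounded measurable interaction, with a constant independent of $N$. It also yields an adaptive online estimator.

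## 1. Introduction

### 1.1 The model

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with normalised Lebesgue measure. A *kernel* is a bounded Borel map $\phi:\mathbb T^d\times\mathbb T^d\to\mathbb R^d$. For $N\ge2$ we observe on $[0,T]$ the solution of
$$dX^i_t=F^i_\phi(X_t)\,dt+dB^i_t,\qquad F^i_\phi(x)=\frac1N\sum_{j\ne i}\phi(x^i,x^j),\qquad 1\le i\le N, \tag{1}$$
where the $B^i$ are independent Brownian motions. By Girsanov's theorem, (1) has a unique law $P$ for every initial law on $(\mathbb T^d)^N$. We identify a function $K:\mathbb T^d\to\mathbb R^d$ with the kernel $K(x-y)$.

The observed information in a direction $h$ and the log-likelihood of a kernel $\psi$ are
$$\Gamma_T(h)=\int_0^T\sum_i|F^i_h(X_t)|^2dt,\qquad \ell_T(\psi)=\sum_i\int_0^TF^i_\psi(X_t)\cdot dX^i_t-\tfrac12\Gamma_T(\psi).$$
Note that $\Gamma_T(h)\le NT\|h\|_\infty^2$. The *mean-field flow* $(\rho_t)$ started at $\rho_0$ is defined by the McKean–Vlasov equation
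$$dY_t=v_t(Y_t)\,dt+dB_t,\qquad v_t(y)=\int\phi(y,z)\rho_t(dz),\qquad \rho_t=\mathrm{Law}(Y_t). \tag{2}$$

We write $e_k(x)=e^{\mathrm ik\cdot x}$ and $\langle k\rangle=1+|k|$. Fourier coefficients are denoted by $\hat f(k)$, and $\|f\|_{H^s}^2=\sum_k\langle k\rangle^{2s}|\hat f(k)|^2$.

### 1.2 Previous results

**Parametric models.** For fixed $T$ and $N\to\infty$, likelihood theory is developed in [12, 8, 17]. Chen [6] obtains the optimal joint rate in $(N,T)$ for linear interactions. Sharrock, Kantas, Parpas and Pavliotis [19] study online estimation as $N,T\to\infty$, and [20] continues this work. Their joint rates require uniform-in-time propagation of chaos and a strongly concave limiting log-likelihood. Strong concavity already fails in the linear example of [19], where the stationary mean-field limit cannot separate confinement from interaction.

**Nonparametric estimation from one large system.** For fixed $T$, the papers [7, 23, 14] estimate the total drift at polynomial rates, but prove only consistency for the kernel. Belomestny, Podolskij and Zhou [4] obtain near-parametric rates in a weak norm, and a logarithmic lower bound in $L^2(\mathbb R)$. For a terminal snapshot of a one-dimensional ergodic system, [3] gives optimal logarithmic rates in a semiparametric class, and [1] gives polynomial rates under further conditions.

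**The torus.** Nickl, Pavliotis and Ray [18] recover the interaction from noisy measurements of $\rho_t$ when $\rho_0$ is positive and not too smooth; see also [5]. Their polynomial rates are not shown to be optimal. They note that the uniform stationary state reveals nothing about the interaction, and they leave open whether long-time information can be exploited in the presence of phase transitions.

**Many independent copies.** With $N$ fixed, near-optimal and optimal rates in the number of copies are known under a coercivity condition [16, 22]. For independent positions, coercivity is an elementary variance computation. Along interacting dynamics, versions of it have been proved for special potentials [15].

To my knowledge, the minimax $L^2$ rate for the kernel from one trajectory of (1) was not known, either for fixed $T$ and $N\to\infty$ or jointly in $(N,T)$.

### 1.3 New results

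**Theorem 1 (coercivity, uniformly in $N$).** Let $\|\phi\|_\infty\le A$ with $A\ge1$. There are $\tau\in(0,1/4]$ and $c>0$, depending only on $d$ and $A$, such that the following holds for all $N\ge2$, all $T\ge\tau$ and all kernels $h$ with $\|h\|_\infty\le1$.

(a) For every initial law,
$$E\,e^{-\Gamma_T(h)}\le \exp(-cT\|h\|_2^2).$$

(b) If the initial positions are i.i.d. with law $\rho_0$, then
$$E\,e^{-\Gamma_T(h)}\le2\exp\big(-c\,(T\|h\|_2^2+N\|h\|_*^2)\big),\qquad \|h\|_*^2=\int_0^\tau\!\!\int\Big|\int h(y,z)\rho_t(dz)\Big|^2\rho_t(dy)\,dt.$$

By Jensen's inequality and scaling, $E\Gamma_T(h)\ge cT\|h\|_2^2$ for every kernel $h$. This order is sharp. Indeed, if $\phi=0$, the initial positions are i.i.d. uniform and $\int h(x,y)\,dy=0$, then $E\Gamma_T(h)=\frac{N-1}NT\|h\|_2^2$.

Now fix $s>d/2$, an arbitrary $K_0\in H^s$ and an arbitrary $R>0$. For a given initial law, put
$$\mathcal K=\{K:\|K-K_0\|_{H^s}\le R\},\qquad \mathcal R_{N,T}=\inf_{\tilde K}\sup_{K\in\mathcal K}E_K\|\tilde K-K\|_2^2,$$
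where the infimum is over all estimators. We say that the initial law has *profile* $w$ if the initial positions are i.i.d. with law $\rho_0$ and, for some $b\ge1$,
$$\rho_0\ge b^{-1}dx,\qquad b^{-1}\le w(|k|)\,|\hat\rho_0(k)|\le b\quad\text{for all }k\in\mathbb Z^d.$$

**Theorem 2 (minimax rates).** The following hold for all $N\ge2$ and $T\ge1$. The constants depend only on $d,s,K_0,R$ and the parameters of the profile.

(i) For every initial law,
$$c\min\{T^{-\frac{2s}{2s+d}},N^{-\frac{2s}{2s+2+d}}\}\le\mathcal R_{N,T}\le C\,T^{-\frac{2s}{2s+d}}.$$

(ii) For i.i.d. uniform initial positions and $K_0=0$, we have $\mathcal R_{N,T}\asymp T^{-\frac{2s}{2s+d}}$.

(iii) For the profile $w(r)=(1+r)^\beta$ with $\beta\ge0$,
$$\mathcal R_{N,T}\asymp\min\{T^{-\frac{2s}{2s+d}},\,N^{-\frac{2s}{2s+2\beta+2+d}}\}.$$
The maximiser of $\ell_T$ over $\mathcal K$ attains this rate.

(iv) For the profile $w(r)=\exp(ar^\alpha)$ with $a>0$ and $0<\alpha\le1$,
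$$\mathcal R_{N,T}\asymp\min\{T^{-\frac{2s}{2s+d}},\,(\log N)^{-2s/\alpha}\}.$$

Examples for (iii) are mixtures of the uniform law with a periodised Bessel kernel, or with a point mass when $\beta=0$. Examples for (iv) are periodised isotropic stable laws. The lower bounds perturb $K_0$ only by gradients of even potentials, so they also hold within that class when $K_0$ belongs to it.

These are the rates of an experiment with information $T+N|\hat\rho_0(k)|^2/|k|^2$ at frequency $k$. The second term comes from the initial relaxation. The first comes from fluctuations: they have size $N^{-1/2}$, but $N$ particles respond to them. In particular, no preparation of the system gives the rate $(NT)^{-2s/(2s+d)}$.

Finally we return to the online problem of [19]. Given a prior $\pi$ on kernels and a bound $\bar A$, define for $t\ge1/2$
$$\Pi_t(d\psi)\propto\exp\{\tfrac14(\ell_t(\psi)-\ell_{1/2}(\psi))\}\,1\{\|\psi\|_\infty\le\bar A\}\,\pi(d\psi). \tag{3}$$
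Updating $\Pi_t$ to $\Pi_{t'}$ uses only the path on $[t,t']$.

**Theorem 3 (online estimation).** The following hold for every initial law, all $N\ge2$ and all $T\ge1$.

(a) There is a prior $\pi$, depending only on $d$, with the following property. For every $s>d/2$ and every $K\in H^s$ with $\|K\|_\infty\le\bar A-2$, the mean $\bar K_T$ of $\Pi_T$ satisfies
$$E_K\|\bar K_T-K\|_2^2\le C\Big(T^{-\frac{2s}{2s+d}}+\frac{(\log N)^{d+1}}T\Big),\qquad C=C(d,s,\|K\|_{H^s},\bar A).$$

(b) Let $(\phi_\theta)_{\theta\in[0,1]^p}$ be kernels with $\|\phi_\theta\|_\infty\le\bar A$ and $\|\phi_\theta-\phi_{\theta'}\|_\infty\le\bar A|\theta-\theta'|$. With the uniform prior on $\theta$,
$$E_{\theta_0}\int\|\phi_\theta-\phi_{\theta_0}\|_2^2\,\Pi_T(d\theta)\le C(d,\bar A)\,\frac{p\log(NT)}T.$$

If $\phi_\theta(x,y)=f_\theta(x)+K_\theta(x-y)$ with $\int f_\theta=0$, the loss in (b) equals $\|f_\theta-f_{\theta_0}\|_2^2+\|K_\theta-K_{\theta_0}\|_2^2$. So the external force and the interaction are recovered separately, without concavity or mean-field identifiability.

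**Scope.** We treat bounded kernels on the torus, with all particles observed continuously. Unbounded kernels on $\mathbb R^d$, as in [19], are not covered. The recursion (3) is measure-valued, and we make no claim about its computational cost.

## 2. Standard facts

Constants $c,C>0$ may change from line to line. They never depend on $N$, $T$ or a frequency $k$.

**(F1)** For a bounded Borel kernel and any $\rho_0$, equation (2) has a weak solution, unique in law [13].

**(F2)** Let $d\xi_t=a_t\,dt+dB_t$ on $\mathbb T^n$ with $\xi_0=x$. Suppose $|a_t|\le A'$, and $a$ is progressively measurable for a filtration in which $B$ is a Brownian motion. Then for $0<t\le1$, $\xi_t$ has a density between $C^{-1}p_{t/C}(\cdot-x)$ and $Cp_{Ct}(\cdot-x)$. Here $p$ is the heat kernel and $C=C(n,A')$. This follows by reducing to a bounded Markovian drift with Gyöngy's theorem [10], applying Aronson's bounds [2], and periodising.

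**(F3)** (Hoeffding [11].) Let $\omega_1,\dots,\omega_N$ be i.i.d. and let $H$ be bounded. Put $U=\frac1{N(N-1)}\sum_{i\ne j}H(\omega_i,\omega_j)$ and $n=\lfloor N/2\rfloor$. Then $Ee^{-\theta nU}\le(Ee^{-\theta H(\omega_1,\omega_2)})^n$ for all real $\theta$.

**(F4)** (Assouad; see [21, Chapter 2].) Let $(\zeta_k)_{k\in\mathcal S}$ be orthonormal, and let $K_\omega=K_0+\delta\sum_k\omega_k\zeta_k$ for $\omega\in\{\pm1\}^{\mathcal S}$. Suppose the laws of the data have Kullback–Leibler divergence at most $1/2$ whenever $\omega,\omega'$ differ in one coordinate. Then every estimator satisfies $\max_\omega E_\omega\|\tilde K-K_\omega\|_2^2\ge\delta^2|\mathcal S|/4$.

## 3. Proof of Theorem 1

We compare the system with independent particles over one short time interval, and then restart. The change of measure is that of [13, 7]. The additional ingredients are a conditional negative moment of the density and a duality argument that transfers variance lower bounds.

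Suppose the initial law is a product $\nu_1\otimes\dots\otimes\nu_N$, where point masses are allowed. Solve (2) with $\rho_0=N^{-1}\sum_j\nu_j$. Let $Q$ be the law of independent solutions of $dX^j=v_t(X^j)dt+dB^j$ with $X_0^j\sim\nu_j$. Let $q^j_t$ be their marginals, and let $Z_t$ be the density of $P$ with respect to $Q$ on $[0,t]$. By linearity in the initial law, $N^{-1}\sum_jq^j_t=\rho_t$.

**Lemma 4.** There are $\tau\in(0,1/4]$, $c_0\in(0,1]$ and $C_1$, depending only on $d$ and $A$, such that:

(a) $E_QZ_t^2\le2$ for $t\le\tau$.

(b) If the initial positions are deterministic, $t\in[\tau/2,\tau]$ and $i\ne j$, then $q^j_t\ge c_0\,dx$ and $E_Q[Z_t^{-2}\mid X^i_t,X^j_t]\le C_1^2$.

*Proof.* Put $\delta^l_t=F^l_\phi(X_t)-v_t(X^l_t)$, so that $|\delta^l_t|\le2A$. Let $M=\sum_l\int\delta^l\cdot dB^l$, where the $B^l$ are the $Q$-Brownian motions. Then $Z$ is the stochastic exponential $\mathcal E(M)$. For $p=\pm2$,
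$$Z_t^p=\mathcal E(2pM)_t^{1/2}\,e^{(p^2-p/2)\langle M\rangle_t}\le\tfrac12\mathcal E(2pM)_t+\tfrac12e^{10\langle M\rangle_t}. \tag{4}$$

Fix $i,j,l$, and condition under $Q$ on the paths $X^i,X^j,X^l$. Then $N\delta^l_u$ is the sum of a vector of norm at most $6A$ and the terms
$$\phi(X^l_u,X^r_u)-\int\phi(X^l_u,z)\,q^r_u(dz),\qquad r\notin\{i,j,l\}.$$
These terms are conditionally independent, centred and bounded by $2A$. By Hoeffding's inequality, there is $\varepsilon=\varepsilon(d,A)>0$ such that the conditional mean of $\exp(\varepsilon N|\delta^l_u|^2)$ is at most $2$.

Set $\tau=\min(1/4,\varepsilon/10)$. For $t\le\tau$, Jensen's inequality gives
$$E_Q[e^{10\langle M\rangle_t}\mid X^i,X^j]\le\frac1{Nt}\sum_l\int_0^tE_Q[e^{10tN|\delta^l_u|^2}\mid X^i,X^j]\,du\le2. \tag{5}$$
Together with (4), this proves (a).

In (b), the bound $q_t^j\ge c_0\,dx$ follows from (F2). Under the probability measure $\mathcal E(-4M)_t\cdot Q$, every particle has drift bounded by $9A$. By (F2) on $\mathbb T^{2d}$, the pair $(X^i_t,X^j_t)$ then has density at most $C$. Under $Q$ its density is at least $c_0^2$. The ratio of these two densities is $E_Q[\mathcal E(-4M)_t\mid X^i_t,X^j_t]$, which is therefore bounded. Now use (4) and (5). ∎

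**Lemma 5.** Suppose the initial positions are deterministic, $t\in[\tau/2,\tau]$, and $h$ is real-valued with $|h|\le1$. For each $i$, the variable $S=\sqrt N\,F^i_h(X_t)$ satisfies
$$E[S^2\wedge1]\ge c\|h\|_2^2,\qquad c=c(d,A).$$

*Proof.* Write $E'$ for expectation under $Q$ given $X^i_t=y$. All sums below omit the index $i$. Put
$$h_j=\int h(y,z)q^j_t(dz),\qquad \bar S=N^{-1/2}\sum_jh_j,\qquad \xi_j=N^{-1/2}\big(h(y,X^j_t)-h_j\big).$$
Then $S=\bar S+\sum_j\xi_j$. The $\xi_j$ are independent and centred, and $\xi_j^2\le2$. Let $V=\sum_jE'\xi_j^2$ and $\sigma^2=E'S^2=\bar S^2+V$.

*Step 1: a lower bound for $\sigma$.* Let $\bar h$ be the average of the $N-1$ numbers $h_j$. Then $\bar S^2\ge\bar h^2/2$. By Lemma 4(b) and convexity,
$$V\ge\frac{c_0}N\sum_j\int(h(y,z)-h_j)^2dz\ge\frac{c_0}2\int(h(y,z)-\bar h)^2dz.$$
Hence
$$\sigma^2\wedge1\ge\frac{c_0}4\int h(y,z)^2dz. \tag{6}$$
In Steps 2–4 we may assume $\sigma>0$.

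*Step 2: truncation.* We have $E'S^4\le8(\bar S^4+3V^2+2V)\le24\sigma^4+16\sigma^2$. By Cauchy–Schwarz,
$$E'[S^2\wedge1]\ge E'\frac{S^2}{1+S^2}\ge\frac{\sigma^4}{E'[S^2(1+S^2)]}\ge\frac{\sigma^2\wedge1}{41}. \tag{7}$$

*Step 3: an upper bound with weight $Z_t^{-1}$.* Lemma 4(b) gives $E'[Z_t^{-1}\xi_j^2]\le C_1E'\xi_j^2$ and $E'Z_t^{-2}\le C_1^2$. Independence gives $E'(\sum_{j\ne l}\xi_j\xi_l)^2\le2V^2$. Treating diagonal and off-diagonal terms separately,
$$E'\Big[Z_t^{-1}\Big(\sum_j\xi_j\Big)^2\Big]\le C_1V+\sqrt2\,C_1V.$$
Thus $E'[Z_t^{-1}S^2]\le5C_1\sigma^2$. Since also $E'Z_t^{-1}\le C_1$,
$$E'[Z_t^{-1}(S^2\wedge1)]\le5C_1(\sigma^2\wedge1). \tag{8}$$

*Step 4: duality.* By Cauchy–Schwarz, (7) and (8),
$$E'[Z_t(S^2\wedge1)]\ge\frac{(E'[S^2\wedge1])^2}{E'[Z_t^{-1}(S^2\wedge1)]}\ge c\,(\sigma^2\wedge1).$$
Insert (6), and integrate in $y$ against $q^i_t\ge c_0\,dy$. ∎

**Proof of Theorem 1(a).** Choose a coordinate $h'$ of $h$ with $\|h'\|_2^2\ge\|h\|_2^2/d$. Then
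$$\Gamma_\tau(h)\ge I:=\int_{\tau/2}^\tau\frac1N\sum_i\big(N F^i_{h'}(X_t)^2\wedge1\big)\,dt,\qquad 0\le I\le1.$$
For every starting configuration $x$, Lemma 5 gives
$$E_xe^{-\Gamma_\tau(h)}\le1-\tfrac12E_xI\le e^{-c\|h\|_2^2}.$$
Apply the Markov property on $\lfloor T/\tau\rfloor\ge T/(2\tau)$ consecutive intervals. ∎

**Proof of Theorem 1(b).** Under $Q$ the paths are now i.i.d. Put $g_t(y)=\int h(y,z)\rho_t(dz)$ and, for paths $\omega,\omega'$,
$$H(\omega,\omega')=\int_0^\tau\big[2h(\omega_t,\omega'_t)\cdot g_t(\omega_t)-|g_t(\omega_t)|^2\big]dt.$$
Then $|H|\le3$, $E_QH=\|h\|_*^2$ and $E_QH^2\le9\|h\|_*^2$. Let $U$ and $n$ be as in (F3).

Apply $|z|^2\ge2z\cdot g-|g|^2$ with $z=\frac N{N-1}F^i_h(X_t)$ and $g=g_t(X^i_t)$. This gives $\Gamma_\tau(h)\ge\max(0,NU/4)$, so $2\Gamma_\tau(h)\ge nU/18$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$, (F3) yields
$$E_Qe^{-2\Gamma_\tau(h)}\le(1-\|h\|_*^2/36)^n.$$
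By Cauchy–Schwarz and Lemma 4(a), $Ee^{-\Gamma_T(h)}\le\sqrt2\exp(-cN\|h\|_*^2)$. Take the geometric mean of this bound and the bound in (a). ∎

## 4. The information at one frequency

In this section $\phi=K$ with $\sum_k|\hat K(k)|\le A$. Since $s>d/2$, one such $A\ge1$ works for all of $\mathcal K$.

Let $w\ge1$ be nondecreasing with $w(r+r')\le w(r)w(r')$, and write $w_k=w(|k|)$. Both profiles in Theorem 2 qualify, as does $w\equiv1$. The next lemma uses the exponential Fourier weights of Foias and Temam [9].

**Lemma 6.** Suppose $|\hat\rho_0(k)|\le b/w_k$ for all $k$. Then, for $t\le\tau_b:=\min\{\tau,(96Ab)^{-2}\}$,
$$|\hat\rho_t(k)|\le\frac{4b\,e^{-\sqrt t|k|}}{w_k},\qquad \big|\hat\rho_t(k)-e^{-|k|^2t/2}\hat\rho_0(k)\big|\le\frac{16Ab^2|k|t}{w_k}.$$

*Proof.* Itô's formula gives
$$\hat\rho_t(k)=e^{-|k|^2t/2}\hat\rho_0(k)-\mathrm i\int_0^te^{-|k|^2(t-u)/2}\sum_l\big(k\cdot\hat K(l)\big)\hat\rho_u(l)\hat\rho_u(k-l)\,du. \tag{9}$$
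Fix $n$, and put
$$W_t(k)=w(|k|\wedge n)e^{\sqrt t(|k|\wedge n)},\qquad f(t)=\sup_kW_t(k)|\hat\rho_t(k)|.$$
The function $f$ is bounded and measurable on $[0,\tau]$. The weights satisfy $W_u(k)\le W_u(l)W_u(k-l)$ and $W_t(k)\le W_u(k)e^{\sqrt{t-u}|k|}$. Also $e^{z-z^2/2}\le2$ and $ze^{z-z^2/2}\le3$ for $z\ge0$. So (9) gives
$$f(t)\le\bar f(t):=2b+3A\int_0^t(t-u)^{-1/2}f(u)^2du.$$

The function $\bar f$ is continuous and $\bar f(0)=2b$. If $t\le\tau_b$ and $\bar f\le4b$ on $[0,t]$, then $\bar f(t)\le2b+96Ab^2\sqrt t\le3b$. Hence $\bar f\le4b$ on $[0,\tau_b]$. Letting $n\to\infty$ proves the first bound. Inserting it into (9) proves the second. ∎

Let $\mu_t=N^{-1}\sum_j\delta_{X^j_t}$, and define
$$\gamma_k=E\int_0^T\big(1+N|\hat\mu_t(k)|^2\big)dt.$$
We have $F^i_{e_k}(X_t)=e_k(X^i_t)\hat\mu_t(k)-1/N$. Therefore, if $\zeta$ is a unit vector times $\sqrt2\cos(k\cdot x)$ or $\sqrt2\sin(k\cdot x)$, then
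$$E\Gamma_T(\zeta)\le4\gamma_k. \tag{10}$$

**Lemma 7.**

(a) For every initial law and $t\ge1/4$, we have $N\,E|\hat\mu_t(k)|^2\le C(1+Ne^{-c|k|})$.

(b) If the initial law has profile $w$, then
$$\gamma_k\le C\big(T+N\langle k\rangle^{-2}w_k^{-2}+NTe^{-c|k|}\big).$$
For an arbitrary initial law, this bound holds with $w\equiv1$.

(c) If the initial law has profile $w$, then for all bounded $h:\mathbb T^d\to\mathbb R^d$,
$$\|h\|_*^2\ge c\sum_k\langle k\rangle^{-2}w_k^{-2}|\hat h(k)|^2.$$

*Proof.* For a product initial law and $t\le\tau$, Lemma 4(a) and independence under $Q$ give
$$E|\hat\mu_t(k)-\hat\rho_t(k)|^2\le\sqrt2\,\big(E_Q|\hat\mu_t(k)-\hat\rho_t(k)|^4\big)^{1/2}\le C/N. \tag{11}$$
For $t\ge\tau_b$, condition on $X_{t-\tau_b}$. Apply (11) and Lemma 6 with $w\equiv1$, whose hypothesis holds for every probability measure. This proves the bound in (a) for all $t\ge\tau_b$. If no profile is given, take $b=1$.

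For $t\le\tau_b$, (11) and Lemma 6 give
$$N\,E|\hat\mu_t(k)|^2\le C\big(1+Nw_k^{-2}e^{-2\sqrt t|k|}\big).$$
For an arbitrary initial law, condition on $X_0$ first and take $w\equiv1$. Integrating in time proves (b).

For (c) we use short-time deconvolution, as in [18]. By (F2) and $\rho_0\ge b^{-1}dx$, we have $\rho_t\ge c\,dx$ on $[0,\tau]$. Parseval's identity then gives
$$\|h\|_*^2\ge c\sum_k|\hat h(k)|^2\int_0^\tau|\hat\rho_t(k)|^2dt.$$
The second bound of Lemma 6 gives $|\hat\rho_t(k)|\ge1/(4bw_k)$ for $t\le c\langle k\rangle^{-2}$, with $c$ small enough. This proves (c). ∎

## 5. From information to risk

In this section $T\ge1/2$. Put $D(h)=T\|h\|_2^2+N\|h\|_*^2$ if the initial positions are i.i.d., and $D(h)=T\|h\|_2^2$ otherwise. We use the variational method for tempered likelihoods; see Zhang [24].

Let $\pi$ be a probability measure on a measurable family of kernels. All the families we use are countable unions of finite-dimensional ones. For a probability measure $\nu$ concentrated on $\{\|\psi\|_\infty\le\bar A\}$, put
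$$\mathcal F(\nu)=\mathrm{KL}(\nu\,|\,\pi)-\frac14\int\big(\ell_T(\psi)-\ell_T(\phi)\big)\,\nu(d\psi).$$

**Lemma 8.** For every such $\nu$, possibly depending on the data,
$$c\,E\int D(\psi-\phi)\,\nu(d\psi)\le1+E\mathcal F(\nu),\qquad c=c(d,A,\bar A).$$

*Proof.* Let $h=\psi-\phi$. Then $\ell_T(\psi)-\ell_T(\phi)=M_T-\frac12\Gamma_T(h)$, where $M$ is a martingale with bracket $\Gamma(h)$. By Cauchy–Schwarz, and Theorem 1 applied to $h/(3(A+\bar A))$,
$$Ee^{M_T/4-\Gamma_T(h)/8}\le\big(E\,\mathcal E(M/2)_T\big)^{1/2}\big(Ee^{-\Gamma_T(h)/8}\big)^{1/2}\le\sqrt2\,e^{-cD(h)}.$$
Put $f(\psi)=\frac14(\ell_T(\psi)-\ell_T(\phi))+cD(\psi-\phi)$. The Gibbs variational inequality states that
$$\int f\,d\nu\le\mathrm{KL}(\nu\,|\,\pi)+\log\int_{\|\psi\|_\infty\le\bar A}e^f\,d\pi.$$
By Jensen and Fubini, the last term has expectation at most $\log\sqrt2$. ∎

The measure $\Pi\propto e^{\ell_T/4}1\{\|\psi\|_\infty\le\bar A\}\pi$ minimises $\mathcal F$. Hence, for every deterministic $\nu$ as above,
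$$c\,E\int D(\psi-\phi)\,\Pi(d\psi)\le1+\mathrm{KL}(\nu\,|\,\pi)+\frac18\int E\Gamma_T(\psi-\phi)\,\nu(d\psi). \tag{12}$$

Now let $\phi=K$. Let $(\mathbf e_{k,j})$, with $k\in\mathbb Z^d$ and $1\le j\le d$, be the real trigonometric orthonormal basis of $L^2(\mathbb T^d;\mathbb R^d)$. In each pair $\pm k\ne0$, one member indexes cosines and the other indexes sines. Let $P_n$ be the projection onto $V_n=\mathrm{span}\{\mathbf e_{k,j}:|k|\le n\}$.

Let $\pi_{\lambda,r,n}$ be the centred Gaussian law on $V_n$ with independent coefficients of variance $\sigma_k^2=\lambda^{-1}\langle k\rangle^{-2r}$. Set
$$r_0=\frac{s+d/2}2,\qquad \Sigma(\lambda,r)=\sum_{k\in\mathbb Z^d}\log\Big(1+\frac{\gamma_k}{\lambda\langle k\rangle^{2r}}\Big).$$

**Lemma 9.** There is $\lambda_0=\lambda_0(d,s)\ge1$ with the following property. For $\lambda\ge\lambda_0$, $r\in[r_0,s]$ and $n\ge1$, there is a deterministic symmetric probability measure $\nu$ on $\{g\in V_n:\|g\|_\infty\le1\}$ such that
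$$\int E\Gamma_T(g)\,\nu(dg)\le8d\,\Sigma(\lambda,r),\qquad \mathrm{KL}(f+\nu\,|\,\pi_{\lambda,r,n})\le1+\frac d2\Sigma(\lambda,r)+\frac\lambda2\|f\|_{H^r}^2$$
for all $f\in V_n$. Here $f+\nu$ is the translate of $\nu$ by $f$.

*Proof.* Put $x_k=\gamma_k\sigma_k^2$. Let $\nu_0$ be the centred Gaussian law on $V_n$ with independent coefficients of variance $\sigma_k^2/(1+x_k)$.

Fix $0<\eta<r_0-d/2$ and $p>\max(1,d/\eta)$. Under $\nu_0$, the Gaussian field $(1-\Delta)^{\eta/2}g$ has pointwise variance at most $C/\lambda$. By Sobolev embedding,
$$\int\|g\|_\infty\,d\nu_0\le C\int\|(1-\Delta)^{\eta/2}g\|_{L^p}\,d\nu_0\le C\lambda^{-1/2}.$$
For $\lambda_0$ large, the event $\{\|g\|_\infty\le1\}$ therefore has $\nu_0$-probability at least $1/2$. Let $\nu$ be $\nu_0$ conditioned on this event.

By (10),
$$\int E\Gamma_T\,d\nu\le2\int E\Gamma_T\,d\nu_0\le8d\sum_k\frac{x_k}{1+x_k}\le8d\,\Sigma(\lambda,r).$$
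The density of $\nu$ with respect to $\pi_{\lambda,r,n}$ is at most $2\prod_{|k|\le n}(1+x_k)^{d/2}$. Since $\nu$ has mean zero, translation by $f$ increases the divergence by exactly $\frac\lambda2\|f\|_{H^r}^2$. ∎

The variables $Y_{k,j}=\sum_i\int_0^TF^i_{\mathbf e_{k,j}}\cdot dX^i$ satisfy $E\sum_{k,j}\langle k\rangle^{-2s}Y_{k,j}^2<\infty$. So $\ell_T$ has a version that is continuous and concave on $H^s$, and the supremum of $|\ell_T|$ on any ball is integrable. In particular, $\ell_T$ attains its maximum on $\mathcal K$. Let $K^{\rm ML}$ be the maximiser closest to $K_0$ in $H^s$.

**Proposition 10.** For $K\in\mathcal K$ and every $\lambda\ge\lambda_0$,
$$E\,D(K^{\rm ML}-K)\le C\big(\lambda+\Sigma(\lambda,s)\big).$$

*Proof.* Apply Lemma 8 with $\pi=\pi_{\lambda,s,n}$, $\bar A=A+1$ and the random measure $P_nK^{\rm ML}+\nu$, where $\nu$ comes from Lemma 9. Since $D$ and $\ell_T$ are quadratic and $\nu$ is symmetric, all cross terms vanish. We obtain
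$$c\,ED(P_nK^{\rm ML}-K)\le C\big(\lambda+\Sigma(\lambda,s)\big)-\tfrac14E\big[\ell_T(P_nK^{\rm ML})-\ell_T(K)\big].$$
Let $n\to\infty$ by dominated convergence, and use $\ell_T(K^{\rm ML})\ge\ell_T(K)$. ∎

## 6. Upper bounds

From now on $T\ge1$. Suppose that for some $m\ge1$ and $\beta\ge0$,
$$\gamma_k\le C\Big(m^{2s+d}\big(1+(m/\langle k\rangle)^{2\beta+2}\big)+NTe^{-c|k|}\Big). \tag{13}$$
If $\lambda\ge m^d$, $r\in[r_0,s]$ and $m^{s-r}\le2$, then
$$\Sigma(\lambda,r)\le C\big(m^d+\log^{d+1}(NT)\big). \tag{14}$$
To see this, use $\log(1+x+y)\le\log(1+x)+\log(1+y)$. The first term of (13) contributes at most $C(1+\log(m/\langle k\rangle))$ when $\langle k\rangle\le m$, and at most $C(m/\langle k\rangle)^{2r_0}$ otherwise. Both sums are $O(m^d)$. The second term contributes $\sum_k\log(1+CNTe^{-c|k|})\le C\log^{d+1}(NT)$.

### 6.1 Theorem 2(iii)

Put
$$m=\max\{T^{1/(2s+d)},\,N^{1/(2s+2\beta+2+d)}\}, \tag{15}$$
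so that the claimed rate is $m^{-2s}$. Lemma 7(b) gives (13), and $\log^{d+1}(NT)\le Cm^d$. Let $h=K^{\rm ML}-K$. Proposition 10 with $\lambda=\lambda_0m^d$ gives
$$T\,E\|h\|_2^2+N\,E\|h\|_*^2\le Cm^d.$$
If $T=m^{2s+d}$, we are done. Otherwise $N=m^{2s+2\beta+2+d}$. Splitting frequencies at $|k|=m$ and using Lemma 7(c), we have
$$\|h\|_2^2\le C(1+m)^2w(m)^2\|h\|_*^2+4R^2m^{-2s}. \tag{16}$$
Hence $E\|h\|_2^2\le Cm^{2\beta+2+d}/N+Cm^{-2s}\le Cm^{-2s}$. ∎

### 6.2 Theorem 2(i)

Put $m=T^{1/(2s+d)}$ and $q=\max\{2,4d/(2s-d)\}$. Let $N_0$ be a large constant, chosen below.

**Case $N\le N_0T^q$.** Discard the data before time $1/2$. What remains, which we call the *delayed experiment*, is again a system (1), with horizon $T-1/2\ge T/2$. By Lemma 7(a), its coefficients satisfy $\gamma_k\le C(T+NTe^{-c|k|})$, so (13) holds. By Proposition 10 and (14), its maximum likelihood estimator has risk at most
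$$C\big(m^d+\log^{d+1}(NT)\big)/T\le Cm^{-2s}.$$

**Case $N>N_0T^q$.** To avoid the logarithmic term, we estimate each Fourier coefficient separately. Let $L=N^{1/(4d)}$, so that $L\ge m$. Consider the Hermitian matrix
$$G_t=(\hat\mu_t(k-l))_{|k|,|l|\le L}.$$
For a small constant $\kappa>0$ and $|k|\le m$, put
$$\chi_k(t)=1\{G_t\succeq\kappa I,\ N|\hat\mu_t(k)|^2\ge\kappa\},\qquad \Theta_k=\int_{1/2}^T\chi_k(t)\,dt.$$

We first show that $\Theta_k$ has order $T$. Start from any configuration, and let $t\in[\tau/2,\tau]$. Lemma 5 with $h(x,y)=\cos(k\cdot(x-y))$ gives
$$c\le E[S^2\wedge1]\le P(N|\hat\mu_t(k)|^2\ge\kappa)+2\kappa+2/N.$$
Since $\rho_t\ge c_0\,dx$, we have $E_QG_t\succeq c_0I$. By independence,
$$E_Q\|G_t-E_QG_t\|_{\rm HS}^2\le CL^{2d}/N=CN^{-1/2}.$$
For $\kappa\le c_0/2$, Chebyshev's inequality and Lemma 4(a) give $P(G_t\not\succeq\kappa I)\le CN^{-1/4}$.

We can therefore choose $\kappa$ and $N_0$ so that $P(\chi_k(t)=1)\ge c$. The Markov argument in the proof of Theorem 1(a) then gives $Ee^{-\Theta_k}\le e^{-2c_2T}$ for some $c_2>0$. Thus
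$$P(\Theta_k<c_2T)\le e^{-c_2T}. \tag{17}$$

When $\chi_k(t)=1$, define the weights $u^i_k(t)=N^{-1}\sum_{|l|\le L}(G_t^{-1})_{kl}\,e_{-l}(X^i_t)$. They satisfy
$$\sum_iu^i_k\,e_l(X^i_t)=\delta_{kl}\quad(|l|\le L),\qquad \sum_i|u^i_k|^2=\frac{(G_t^{-1})_{kk}}N\le\frac1{\kappa N}. \tag{18}$$
Estimate $\hat K(k)$ by
$$\tilde K_k=\frac1{\Theta_k\vee c_2T}\int_{1/2}^T\frac{\chi_k(t)}{\hat\mu_t(k)}\sum_iu^i_k(t)\,dX^i_t,$$
where the integrand is zero when $\chi_k(t)=0$.

The drift $F^i_K(X_t)$ differs from $\sum_{|l|\le L}\hat K(l)\hat\mu_t(l)e_l(X^i_t)$ by at most
$$r_t=A/N+\sum_{|l|>L}|\hat K(l)|\,|\hat\mu_t(l)|.$$
By (18), the integral defining $\tilde K_k$ is therefore the sum of three terms:

- the main term $\Theta_k\hat K(k)$;
- a martingale term with second moment at most $dT/\kappa^2$;
- a remainder of modulus at most $\kappa^{-1}\int_{1/2}^T\sqrt N\,r_t\,dt$.

Since $Ne^{-cL}\le C$, Lemma 7(a) and Minkowski's inequality give
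$$E[Nr_t^2]\le C(N^{-1}+L^{d-2s})\le CN^{-1/q}\le C/T.$$
Together with (17), this yields $E|\tilde K_k-\hat K(k)|^2\le C/T$. The estimator $\mathrm{Re}\sum_{|k|\le m}\tilde K_ke_k$ thus has risk at most $Cm^d/T+Cm^{-2s}\le Cm^{-2s}$. ∎

### 6.3 Theorem 2(iv)

By (i), it suffices to attain the logarithmic rate. Use the maximum likelihood estimator based on $[0,1]$, and let $h$ be its error. On this horizon $\gamma_k\le2N$, so $\Sigma(\lambda_0,s)\le CN^{d/(2s)}$. Proposition 10 gives
$$E\|h\|_*^2\le CN^{-2\varepsilon},\qquad 2\varepsilon=1-d/(2s)>0.$$
Inequality (16) holds for every profile and every $m>0$. Take $m=(\varepsilon\log N/(2a))^{1/\alpha}$, so that $w(m)^2=N^\varepsilon$. Then
$$E\|h\|_2^2\le C(1+m)^2N^{-\varepsilon}+Cm^{-2s}\le C(\log N)^{-2s/\alpha}.\qquad∎$$

### 6.4 Theorem 3

The measure (3) is the measure $\Pi$ of (12) for the delayed experiment.

(a) Take the prior
$$\pi\propto\sum_{J,M,n\ge1}(JMn)^{-2}\,\pi_{2^{Jd},\,M/J,\,n}.$$
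Let $m=T^{1/(2s+d)}$. Choose $J=\lceil\log_2m\rceil+J_0$ and $M=\lfloor sJ\rfloor$, and write $\lambda=2^{Jd}$ and $r=M/J$. For $J_0=J_0(d,s)$ large enough,
$$\lambda_0m^d\le\lambda\le Cm^d,\qquad r\in[r_0,s],\qquad m^{s-r}\le m^{1/J}\le2.$$
Choose $n=\lceil C(NT)^{1/(2s-d)}\rceil$ so that $\|K-P_nK\|_\infty\le(NT)^{-1/2}$. Then $\Gamma_T(K-P_nK)\le1$.

Let $\nu$ be given by Lemma 9. The measure $P_nK+\nu$ is concentrated on $\{\|\psi\|_\infty\le\bar A\}$. Its divergence from $\pi$ exceeds its divergence from $\pi_{\lambda,r,n}$ by at most $C\log(NT)$. By (12), Lemma 9, (14) and Jensen's inequality,
$$T\,E\|\bar K_T-K\|_2^2\le C\big(m^d+\log^{d+1}(NT)\big)\le C\big(m^d+\log^{d+1}N\big).$$

(b) In (12), let $\nu$ be uniform on a subcube of $[0,1]^p$ that has side $(NT)^{-1/2}$ and contains $\theta_0$. Its divergence from the prior is $\frac p2\log(NT)$. On this cube, $\Gamma_T(\phi_\theta-\phi_{\theta_0})\le\bar A^2p$. ∎

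## 7. Lower bounds

For $m\ge1$, let $\mathcal S$ contain one member of each pair $\pm k$ with $m\le|k|\le2m$. Then $|\mathcal S|\asymp m^d$. For $\omega\in\{\pm1\}^{\mathcal S}$ put
$$\zeta_k(x)=\sqrt2\,\frac k{|k|}\sin(k\cdot x),\qquad K_\omega=K_0+\delta\sum_{k\in\mathcal S}\omega_k\zeta_k,\qquad \delta=\varepsilon m^{-s-d/2}.$$
For a small constant $\varepsilon$, all the $K_\omega$ lie in $\mathcal K$.

If $\omega$ and $\omega'$ differ only at $k$, Girsanov's theorem and (10) show that the divergence between the two laws is $\frac12E\Gamma_T(2\delta\zeta_k)\le8\delta^2\gamma_k$. Suppose that
$$\gamma_k\le Cm^{2s+d}\quad\text{for all }k\in\mathcal S,\text{ under every }K_\omega, \tag{19}$$
with $C$ independent of small $\varepsilon$. After decreasing $\varepsilon$, (F4) gives $\mathcal R_{N,T}\ge cm^{-2s}$. It remains to choose $m$ and verify (19) in each case.

**Parts (iii) and (i).** Take $m$ as in (15), with $\beta=0$ for (i). Then $T\le m^{2s+d}$, $Nm^{-2\beta-2}\le m^{2s+d}$ and $NTe^{-cm}\le C$. So Lemma 7(b) gives (19).

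**Part (iv).** Take $m=\max\{T^{1/(2s+d)},C_*(\log N)^{1/\alpha}\}$. Since $m\ge m^\alpha$, a large constant $C_*$ ensures $Ne^{-2am^\alpha}\le1$ and $Ne^{-cm}\le1$. Lemma 7(b) then gives $\gamma_k\le CT$ on $\mathcal S$, which implies (19).

**Part (ii).** Take $m=T^{1/(2s+d)}$. Here $K=K_\omega$ has Fourier support in $\pm\mathcal S$ and satisfies $K(0)=0$. For small $\varepsilon$,
$$\sum_l|\hat K(l)|\le C\varepsilon m^{d/2-s}\le1/4.$$
By Itô's formula,
$$\hat\mu_t(k)=e^{-|k|^2t/2}\hat\mu_0(k)-\frac{\mathrm i}N\sum_j\int_0^te^{-|k|^2(t-u)/2}e_{-k}(X^j_u)\,k\cdot\big(F^j_K(X_u)\,du+dB^j_u\big).$$
Let $z=\sup_t\max_{k\in\pm\mathcal S}\|\hat\mu_t(k)\|_{L^2(P)}$, which is at most $1$.

For $k\in\pm\mathcal S$, the initial term and the stochastic integral each have $L^2(P)$ norm at most $N^{-1/2}$. Since $|F^j_K|\le\sum_l|\hat K(l)||\hat\mu_u(l)|$, the drift term has norm at most $(2/|k|)(z/4)\le z/2$. Hence $z\le2N^{-1/2}+z/2$, so $z\le4N^{-1/2}$ and $\gamma_k\le17T$. This gives (19) and completes the proof of Theorem 2. ∎
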